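\documentclass[10pt]{amsart}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newcommand{\h}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\GC}{\mathcal{GC}(\Sigma)}
\newcommand{\ML}{\mathcal{ML}(\Sigma)}
\newcommand{\MCG}{\mathcal{MCG}(\Sigma)}
\newcommand{\Lv}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\x}{\mathbf x}

\newtheorem{Theorem}{Theorem}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}
\numberwithin{Def}{section}
\numberwithin{Theorem}{section}

\begin{document}

\title{Feasible edge lengths and counting weighted triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be a closed orientable hyperbolic surface of genus $g$. Aougab--Athreya gave an asymptotic formula, of order $L^{6g-6}$, for the number of mapping classes that carry a fixed weighted triangulation of $\Sigma$ to one of weighted length at most $L$. We give a short proof, which works for every filling graph. We show that, up to an additive constant, weighted length is the value of a linear program whose constraints are lengths of closed curves. This program makes sense for any geodesic current, so the Rafi--Souto counting theorem for ordinary currents applies without modification.

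The same argument counts harmonic triangulations. For these, the constant can be strictly smaller than the one previously stated.
\end{abstract}

\section{Introduction}

\paragraph*{\bf Counting curves} Fix a closed orientable hyperbolic surface $\Sigma$ of genus $g\ge2$. By work of Mirzakhani~\cite{Mirzakhani,Mirzakhani2}, the number of closed geodesics of length at most $L$ in a given orbit of the mapping class group $\MCG$ is asymptotic to a constant times $L^{6g-6}$. Erlandsson--Souto~\cite{ES} brought geodesic currents to bear on this problem. Rafi--Souto~\cite{RS} then counted the orbit of any filling current, with length replaced by any positive, continuous, homogeneous function on the space of currents.

\paragraph*{\bf Counting graphs} Aougab--Athreya~\cite{AA} considered the corresponding problem for triangulations. Let $\Gamma=(V,E)$ be a finite connected graph with weights $w:E\to\R_{>0}$. Call a map $\phi:\Gamma\to\Sigma$ \textit{filling} if it is surjective on fundamental groups. Triangulations are filling, as are all embeddings whose complementary regions are disks. The \textit{weighted length} of the homotopy class $[\phi]$ is
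\[ \ell_\Sigma(\Gamma,[\phi])=\inf_{\psi\in[\phi]}\ \sum_{e\in E}w(e)\,\ell_\Sigma(\psi(e)). \]
The \textit{weighted intersection} of a representative $\psi$ with a measured lamination $\lambda$ is the same sum, with the transverse measure of $\psi(e)$ in place of its length. For triangulations, the following is the main theorem of Aougab--Athreya~\cite[Theorem 1.1]{AA}.

\begin{Theorem}\label{main}
Let $\phi:\Gamma\to\Sigma$ be a filling map of a weighted graph, for instance a weighted triangulation. Then
\[ \lim_{L\to\infty}\frac{\#\{f\in\MCG:\ell_\Sigma(\Gamma,[f\circ\phi])\le L\}}{L^{6g-6}}=\frac{n_{(\Gamma,[\phi])}\cdot m_\Sigma}{\mathbf m}. \]
Here $n_{(\Gamma,[\phi])}$ is the Thurston measure of the set of $\lambda\in\ML$ having weighted intersection at most $1$ with some representative of $[\phi]$, the constant $m_\Sigma$ is the Thurston measure of $\{\lambda\in\ML:\ell_\Sigma(\lambda)\le1\}$, and $\mathbf m$ is the Weil--Petersson integral of $m_\Sigma$ over moduli space.
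\end{Theorem}

\paragraph*{\bf Normalizations} Our conventions are those of~\cite{AA,RS}. In particular, the Thurston measure $\mu_{Th}$ is the symplectic volume on $\ML$.

\paragraph*{\bf Moving the metric} A graph is not a geodesic current, so the theorem of Rafi--Souto says nothing about it directly. The approach of~\cite{AA} is to build a larger space of \textit{currents with corners}, to define a Borel action of $\MCG$ on a marked version of it by means of harmonic maps, and to carry out the Rafi--Souto argument again in that setting. We instead keep the graph fixed and move the metric, which is already a current: the Liouville current $\Lv$. The problem is then to express weighted length as a continuous function of $\Lv$.

\paragraph*{\bf A linear program} The edge lengths of any representative of $[\phi]$ obey an obvious restriction: each loop in $\Gamma$ is at least as long as the closed geodesic in its homotopy class. Let $F(\Lv)$ be the least weighted sum of nonnegative edge lengths obeying these inequalities. Since only lengths of closed curves are involved, we can replace $\Lv$ by any current $\mu$ and obtain a number $F(\mu)$. The heart of this paper is that the obvious restriction is essentially the only one. Put $W=\sum_e w(e)$.

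\begin{Theorem}\label{comparison}
The function $F$ on the space of geodesic currents is positive, continuous and homogeneous, and it has the following properties.
\begin{enumerate}
\item For all $f\in\MCG$,
\[ F(f^{-1}\Lv)\le\ell_\Sigma(\Gamma,[f\circ\phi])\le F(f^{-1}\Lv)+3W. \]
\item If $\lambda\in\ML$ has no closed leaves, then $F(\lambda)$ is the infimum of the weighted intersections of $\lambda$ with representatives of $[\phi]$.
\end{enumerate}
\end{Theorem}

Part (1) converts our count into one covered by Rafi--Souto, and part (2) identifies the constant. Both parts come from a single elementary construction in $\h^2$. Apart from the Rafi--Souto theorem, we quote only basic facts about currents and laminations. No result of~\cite{AA} is used. Since harmonic maps play no role, we do not need $\phi$ to be a triangulation; an extension to filling graphs was anticipated in~\cite{AA}.

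\paragraph*{\bf Harmonic representatives} In~\cite[Theorem 1.2]{AA}, the formula of Theorem~\ref{main} is also asserted for the weighted length $\ell^h_\Sigma(\Gamma,[\phi])$ of the harmonic representative. Our method shows that this limit exists too, but that its value needs to be corrected.

\begin{Theorem}\label{harmonic}
For $\Gamma$ and $\phi$ as in Theorem~\ref{main},
\[ \lim_{L\to\infty}\frac{\#\{f\in\MCG:\ell^h_\Sigma(\Gamma,[f\circ\phi])\le L\}}{L^{6g-6}}=\frac{n^h_{(\Gamma,[\phi])}\cdot m_\Sigma}{\mathbf m}, \]
where the constant $n^h_{(\Gamma,[\phi])}$, defined in Section~\ref{sec:harmonic}, satisfies $0<n^h_{(\Gamma,[\phi])}\le n_{(\Gamma,[\phi])}$. If $\Gamma$ is a simple graph, then there are weights for which $n^h_{(\Gamma,[\phi])}<n_{(\Gamma,[\phi])}$.
\end{Theorem}

\subsection{Connections to other work} Extending a notion of length to currents in order to count is the strategy of Erlandsson--Parlier--Souto~\cite{EPS}. Applying it to the orbit of a Liouville current is how Rafi--Souto count lattice points for the Thurston metric.

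The principle that closed curves detect the best map of a graph also has precedents. For maps between graphs, it appears in D.~Thurston's theory of taut maps~\cite{Thurston}. Inequalities like ours occur in Schrijver's homotopic circulation theorem~\cite{Schrijver}. The closest relative of our Proposition~\ref{realize} is a theorem of Breuillard--Fujiwara~\cite{BF}, following Oreg\'on-Reyes~\cite{OR}: for finitely many isometries of a Gromov hyperbolic space, translation lengths determine the joint minimal displacement up to bounded error. This corresponds to a graph with one vertex and equal edge lengths. The supremum in our proof is modeled on the extremal norms of Rota--Strang~\cite{RotaStrang}, and to show that it is finite we borrow the device of multiplying by a fixed group element from Abels--Margulis--Soifer~\cite{AMS}.

\subsection{Outline} Section~\ref{sec:prelim} collects background. In Section~\ref{sec:feasible} we define $F$ and check that it is continuous, and in Section~\ref{sec:realize} we turn feasible edge lengths into maps. Theorems~\ref{comparison} and~\ref{main} follow in Section~\ref{sec:main}. Section~\ref{sec:harmonic}, which is not needed for them, proves Theorem~\ref{harmonic}.

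\section{Preliminaries}\label{sec:prelim}

Write $\Sigma=\h^2/G$, where $G=\pi_1(\Sigma)$, and let $[x,y]$ denote the geodesic segment joining $x,y\in\h^2$.

\subsection{Geodesic currents}\label{sec:currents} We recall the following from Bonahon~\cite{Bonahon1,Bonahon}. The space $\GC$ of geodesic currents contains $\ML$. Each closed curve, and hence each $a\in G$, defines a current, which is zero if the curve is null-homotopic. The intersection form $i(\cdot,\cdot)$ on $\GC$ is continuous, bilinear and $\MCG$-invariant. The Liouville current $\Lv$ satisfies $i(\Lv,\cdot)=\ell_\Sigma(\cdot)$, and the sublevel sets of this function are compact. A current is \textbf{filling} if it has positive intersection with every nonzero current. The current $\Lv$ is filling, and so are some closed curves.

\paragraph*{\bf Thurston measure} The measure $\mu_{Th}$ is locally finite, has full support in $\ML$, and scales with degree $6g-6$; see~\cite{PennerHarer} and~\cite[\S3]{RS}. The laminations with a closed leaf form a null set, since each lies in one of the countably many null sets $\{i(\cdot,\gamma)=0\}$ with $\gamma$ an essential simple closed curve.

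Suppose $\Psi:\GC\to\R_{\ge0}$ is continuous, \textbf{homogeneous} ($\Psi(t\mu)=t\Psi(\mu)$ for $t\ge0$), and \textbf{positive} ($\Psi(\mu)>0$ for $\mu\ne0$). Set
\[ m(\Psi)=\mu_{Th}\{\lambda\in\ML:\Psi(\lambda)\le1\}\in(0,\infty). \]
The set $\{\Psi\le t\}$ has measure $t^{6g-6}m(\Psi)$, so $\{\Psi<1\}$ also has measure $m(\Psi)$.

\begin{Theorem}[Rafi--Souto {\cite[Main Theorem]{RS}}]\label{RafiSouto}
If $\alpha\in\GC$ is filling and $\Psi:\GC\to\R_{\ge0}$ is positive, continuous and homogeneous, then
\[ \lim_{L\to\infty}\frac{\#\{f\in\MCG:\Psi(f\alpha)\le L\}}{L^{6g-6}}=\frac{m(\Psi)\cdot m(i(\alpha,\cdot))}{\mathbf m}. \]
\end{Theorem}

We only need the case $\alpha=\Lv$, in which $m(i(\alpha,\cdot))=m_\Sigma$.

\subsection{Two ways of measuring distance}\label{sec:distance} Let $\mu$ be either $\Lv$ or a measured lamination without closed leaves. In the first case, let $d_\mu$ be the hyperbolic distance on $\h^2$ and put $\delta_\mu=\log4$. In the second, let $d_\mu(x,y)$ be the $\mu$-measure of the set of lifted leaves separating $x$ from $y$, and put $\delta_\mu=0$. The following standard properties let us treat both cases at once.

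\begin{lemma}\label{distance}
The function $d=d_\mu$ is a continuous $G$-invariant pseudometric on $\h^2$, and:
\begin{enumerate}
\item if $p\in[x,y]$, then $d(x,y)=d(x,p)+d(p,y)$;
\item $i(\mu,a)\le d(x,ax)$ for all $a\in G$ and $x\in\h^2$, with equality if $x$ is on the axis of $a\neq1$;
\item if $p\in[x,y]$ and $z\in\h^2$, then
\[ d(z,p)\le\max\{d(z,x)-d(x,p),\ d(z,y)-d(y,p)\}+\delta_\mu. \]
\end{enumerate}
\end{lemma}

\begin{proof}
A measured lamination without closed leaves has no atoms, so the leaves through any given point carry no mass. The opening assertion and (1) follow. The equality in (2) is the definition of the intersection number with a closed geodesic. For the inequality, take $y$ on the axis and let $k\to\infty$ in
\[ k\cdot i(\mu,a)=d(y,a^ky)\le k\cdot d(x,ax)+2d(x,y). \]

For (3), we may assume $p\notin\{x,y,z\}$. Suppose first that $\mu=\Lv$. One of the angles $\angle zpx$, $\angle zpy$ is right or obtuse, say the former. The law of cosines then gives
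\[ e^{d(z,x)}\ge\cosh d(z,x)\ge\cosh d(z,p)\cosh d(p,x)\ge\tfrac14e^{d(z,p)+d(p,x)}, \]
as required.

Now suppose that $\mu$ is a lamination. Then $d(z,p)+d(p,x)-d(z,x)$ is twice the measure of the leaves separating $p$ from both $z$ and $x$, and similarly for $y$. If both quantities were positive, there would be two half-planes bounded by leaves, both containing $z$ and missing $p$, one containing $x$ and the other $y$. Leaves do not cross, so these half-planes would be nested. The larger would contain $x$ and $y$ but not $p$, contradicting its convexity.
\end{proof}

\subsection{Placements} Since $\phi$ is filling, the universal cover of $\Sigma$ pulls back to a connected cover $\tilde\Gamma\to\Gamma$ with deck group $G$. For a triangulation, this is just the preimage of $\phi(\Gamma)$ in $\h^2$.

\begin{Def}
A \textbf{placement} $\x$ is a $G$-equivariant map $u\mapsto x_u$ from the vertices of $\tilde\Gamma$ to $\h^2$. For $\mu$ as in Section~\ref{sec:distance}, its \textbf{length vector} $l^\mu_\x\in\R^E_{\ge0}$ is given by $l^\mu_\x(e)=d_\mu(x_u,x_v)$, where $u$ and $v$ are the endpoints of any lift of $e$.
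\end{Def}

Lifting a representative of $[\phi]$ gives a placement. Conversely, joining the points of a placement by geodesic segments gives an equivariant map $\tilde\Gamma\to\h^2$, which descends to a representative of $[\phi]$ by the straight-line homotopy. Pulling an edge tight increases neither its length nor its transverse measure. Writing $w\cdot l=\sum_ew(e)l(e)$, we conclude that
\begin{equation}\label{eq:h}
h_\phi(\mu):=\inf_\x\ w\cdot l^\mu_\x
\end{equation}
equals $\ell_\Sigma(\Gamma,[\phi])$ when $\mu=\Lv$, and equals the infimum of the weighted intersections with $\mu$ when $\mu$ is a lamination without closed leaves.

\section{Feasible edge lengths}\label{sec:feasible}

By a \textit{loop} we mean a closed edge path $\gamma$ in $\Gamma$, traversing $|\gamma|\ge1$ edges. For $l\in\R^E$, let $l(\gamma)$ be the sum of $l$ over these edges, counted with multiplicity. Let $\one\in\R^E$ be the vector whose entries all equal $1$.

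\begin{Def}
The set of \textbf{feasible vectors} for a current $\mu\in\GC$ is
\[ P_\phi(\mu)=\left\{l\in\R^E_{\ge0}:\ l(\gamma)\ge i(\mu,\phi(\gamma))\text{ for every loop }\gamma\right\}, \]
and we define
\[ F_\phi(\mu)=\inf\{w\cdot l:\ l\in P_\phi(\mu)\}. \]
We omit the subscript $\phi$ when it is understood.
\end{Def}

\begin{lemma}\label{continuous}
The function $F$ is finite, positive, continuous and homogeneous on $\GC$.
\end{lemma}

\begin{proof}
Fix a representative of $[\phi]$ with geodesic edges. The length of its longest edge bounds the length of each current $\phi(\gamma)/|\gamma|$, so these currents lie in a compact set $K\subset\GC$. Put
\[ \rho(\mu,\nu)=\max_{\kappa\in K}|i(\mu,\kappa)-i(\nu,\kappa)|. \]
As $i$ is continuous, $\rho(\mu,\nu)$ is finite and tends to $0$ as $\nu\to\mu$. Directly from the definitions,
\begin{equation}\label{eq:shift}
l\in P(\mu)\quad\Longrightarrow\quad l+\rho(\mu,\nu)\one\in P(\nu).
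\end{equation}
Since $0\in P(0)$, every $P(\nu)$ is nonempty and $F$ is finite. Moreover $|F(\mu)-F(\nu)|\le W\rho(\mu,\nu)$, so $F$ is continuous. It is homogeneous because $F(0)=0$ and $P(t\mu)=tP(\mu)$ for $t>0$.

Finally, since $\phi$ is filling, there is a loop $\gamma$ for which $\phi(\gamma)$ is a filling curve. If $\mu\ne0$, then every $l\in P(\mu)$ satisfies
\[ 0<i(\mu,\phi(\gamma))\le l(\gamma)\le\frac{|\gamma|}{\min w}\,(w\cdot l), \]
and so $F(\mu)>0$.
\end{proof}

\section{Realizing feasible lengths}\label{sec:realize}

\begin{Prop}\label{realize}
Let $\mu$ be either $\Lv$ or a measured lamination without closed leaves.
\begin{enumerate}
\item For every placement $\x$, we have $l^\mu_\x\in P(\mu)$.
\item For every $l\in P(\mu)$ and $\epsilon>0$, there is a placement $\x$ with $l^\mu_\x(e)\le l(e)+2\delta_\mu+2\epsilon$ for all $e\in E$.
\end{enumerate}
\end{Prop}

The idea behind (2) is as follows. Regard each edge $e$ as a string of length $l(e)$, and pin one orbit of vertices of $\tilde\Gamma$ to an orbit in $\h^2$. We place each vertex $u$ so as to minimize, nearly, the worst overstretch between $u$ and a pin. Because triangles are thin, neighboring vertices are then forced to land close enough together.

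\begin{proof}
Write $d=d_\mu$ and $\delta=\delta_\mu$. A loop $\gamma$ lifts to a path in $\tilde\Gamma$ from a vertex $u$ to $au$, where $a\in G$ represents $\phi(\gamma)$. By Lemma~\ref{distance}(2) and the triangle inequality,
\[ i(\mu,\phi(\gamma))\le d(x_u,ax_u)\le l^\mu_\x(\gamma). \]
This proves (1).

For (2), let $D(u,v)$ be the infimum of the $l$-lengths of edge paths in $\tilde\Gamma$ from $u$ to $v$. This is a $G$-invariant pseudometric on the vertices. Fix a vertex $u_0$ and a point $o\in\h^2$. For $a\ne1$, a path from $u_0$ to $au_0$ projects to a loop representing $a$, so the feasibility of $l$ gives
\begin{equation}\label{eq:feasible}
i(\mu,a)\le D(u_0,au_0)\quad\text{for all }a\in G.
\end{equation}

\paragraph*{\bf Bounded overstretch} We first claim that
\begin{equation}\label{eq:bounded}
C:=\sup_{a\in G}\big(d(o,ao)-D(u_0,au_0)\big)<\infty.
\end{equation}
Otherwise, the expression tends to infinity along a sequence of distinct elements $a_n$. After passing to a subsequence, $a_no\to\xi$ and $a_n^{-1}o\to\eta$ for some $\xi,\eta\in\partial\h^2$. Since $G$ fixes no point of $\partial\h^2$, there is $s\in G$ with $s^{-1}\eta\ne\xi$. The elements $b_n=a_ns$ satisfy $b_no\to\xi$ and $b_n^{-1}o\to s^{-1}\eta$.

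By the convergence property of M\"obius transformations, $b_n\to\xi$ locally uniformly on $\partial\h^2\setminus\{s^{-1}\eta\}$. So any small closed arc about $\xi$ is eventually mapped into itself by $b_n$, and contains a fixed point. The same holds for $b_n^{-1}$ near $s^{-1}\eta$. Thus the axes of the $b_n$ converge to the geodesic from $s^{-1}\eta$ to $\xi$, and we can choose points $y_n$ on these axes within a fixed compact set. By Lemma~\ref{distance}(2) and \eqref{eq:feasible},
\begin{align*}
d(o,a_no)&\le d(o,y_n)+d(y_n,b_ny_n)+d(sy_n,o)\\
&=i(\mu,b_n)+O(1)\\
&\le D(u_0,a_nu_0)+D(u_0,su_0)+O(1).
\end{align*}
This contradicts the choice of $a_n$ and proves \eqref{eq:bounded}.

\paragraph*{\bf Placing the vertices} For a vertex $u$ of $\tilde\Gamma$ and a point $x\in\h^2$, define
\[ \Phi_u(x)=\sup_{a\in G}\big(d(x,ao)-D(u,au_0)\big). \]
By \eqref{eq:bounded}, we have $-D(u,u_0)\le\Phi_u(x)\le d(x,o)+D(u,u_0)+C$. So $\Phi_u$ is real-valued and $r_u=\inf\Phi_u$ is finite. The definition also gives
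\begin{equation}\label{eq:lipschitz}
\Phi_{bu}(bx)=\Phi_u(x)\quad(b\in G),\qquad\Phi_u(x)\le\Phi_v(x)+D(u,v).
\end{equation}
Applying Lemma~\ref{distance}(3) with $z=ao$ and taking the supremum over $a$, we get
\begin{equation}\label{eq:convex}
\Phi_u(p)\le\max\{\Phi_u(x)-d(x,p),\ \Phi_u(y)-d(y,p)\}+\delta\quad\text{for }p\in[x,y].
\end{equation}
For one vertex $u$ in each $G$-orbit, choose $x_u$ with $\Phi_u(x_u)<r_u+\epsilon$. Since $G$ acts freely on $\tilde\Gamma$, this extends to a placement $\x$. By \eqref{eq:lipschitz}, the inequality $\Phi_u(x_u)<r_u+\epsilon$ then holds at every vertex.

\paragraph*{\bf Measuring the edges} Let $u$ and $v$ be the endpoints of a lift of $e$, named so that $r_v\le r_u$. Since $D(u,v)\le l(e)$, \eqref{eq:lipschitz} gives
\[ \Phi_u(x_v)\le\Phi_v(x_v)+l(e)<r_u+l(e)+\epsilon. \]
Suppose that $d(x_u,x_v)>l(e)+2\delta+2\epsilon$. By continuity of $d$ and Lemma~\ref{distance}(1), there is $p\in[x_u,x_v]$ with
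\[ d(x_u,p)=\delta+\epsilon,\qquad d(x_v,p)>l(e)+\delta+\epsilon. \]
Then \eqref{eq:convex} yields $\Phi_u(p)<r_u$, contrary to the definition of $r_u$.
\end{proof}

\section{The main counting result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{comparison}]
The first assertion is Lemma~\ref{continuous}. Comparing \eqref{eq:h} with the definition of $F_\phi$, Proposition~\ref{realize} gives
\begin{equation}\label{eq:sandwich}
F_\phi(\mu)\le h_\phi(\mu)\le F_\phi(\mu)+2\delta_\mu W.
\end{equation}
When $\mu$ is a lamination without closed leaves, $\delta_\mu=0$, and this is (2).

For (1), apply \eqref{eq:sandwich} to the filling map $f\circ\phi$ and to $\mu=\Lv$, noting that $2\delta_\Lv=\log16<3$. Since $i(\Lv,f(\phi(\gamma)))=i(f^{-1}\Lv,\phi(\gamma))$ for every loop $\gamma$, we have
\begin{equation}\label{eq:equivariance}
P_{f\circ\phi}(\Lv)=P_\phi(f^{-1}\Lv),
\end{equation}
and hence $F_{f\circ\phi}(\Lv)=F_\phi(f^{-1}\Lv)$.
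\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N(L)=\#\{f\in\MCG:F(f^{-1}\Lv)\le L\}$. By Theorem~\ref{comparison}(1),
\[ N(L-3W)\le\#\{f\in\MCG:\ell_\Sigma(\Gamma,[f\circ\phi])\le L\}\le N(L). \]
Inversion permutes $\MCG$, so Theorem~\ref{RafiSouto} with $\alpha=\Lv$ and $\Psi=F$ shows that both bounds, divided by $L^{6g-6}$, tend to $m(F)\,m_\Sigma/\mathbf m$.

It remains to identify $m(F)$. Let $A\subset\ML$ be the set of laminations having weighted intersection at most $1$ with some representative of $[\phi]$. Away from the null set of laminations with a closed leaf, Theorem~\ref{comparison}(2) gives
\[ \{F<1\}\subset A\subset\{F\le1\}. \]
Both of the outer sets have measure $m(F)$. Therefore $n_{(\Gamma,[\phi])}=\mu_{Th}(A)=m(F)$.
\end{proof}

\section{Harmonic representatives}\label{sec:harmonic}

Give $\R^E$ the norm $\|l\|^2=\sum_ew(e)l(e)^2$. The harmonic representative of a filling class is the unique representative with constant-speed geodesic edges whose vector of edge lengths has least norm~\cite{CdV,KT}. Accordingly, let $q=q(\mu)$ be the point of least norm in the closed convex set $P(\mu)$. It is characterized among points of $P(\mu)$ by
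\begin{equation}\label{eq:projection}
\sum_ew(e)\,q(e)\big(l(e)-q(e)\big)\ge0\quad\text{for all }l\in P(\mu).
\end{equation}

\begin{Def}
Set $F^h(\mu)=w\cdot q(\mu)$ and $n^h_{(\Gamma,[\phi])}=\mu_{Th}\{\lambda\in\ML:F^h(\lambda)\le1\}$.
\end{Def}

\begin{proof}[Proof of Theorem~\ref{harmonic}]
By \eqref{eq:projection}, we have $\|l-q\|^2\le\|l\|^2-\|q\|^2$ for $l\in P(\mu)$. As $\|\one\|=\sqrt W$, Cauchy--Schwarz gives
\begin{equation}\label{eq:near}
l\in P(\mu),\ \ \|l\|\le\|q(\mu)\|+t\quad\Longrightarrow\quad|w\cdot l-F^h(\mu)|^2\le W\big(2t\|q(\mu)\|+t^2\big).
\end{equation}

\paragraph*{\bf Continuity} Write $\rho=\rho(\mu,\nu)$. Using \eqref{eq:shift} in both directions, the vector $l=q(\nu)+\rho\one$ lies in $P(\mu)$ and has norm at most $\|q(\mu)\|+2\rho\sqrt W$. So \eqref{eq:near} shows that $F^h(\nu)\to F^h(\mu)$ as $\nu\to\mu$. The function $F^h$ is also homogeneous, and $F^h\ge F$, so it is positive. In particular,
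\[ 0<n^h_{(\Gamma,[\phi])}=m(F^h)\le m(F)=n_{(\Gamma,[\phi])}. \]

\paragraph*{\bf The count} Let $\mu=f^{-1}\Lv$, and let $l$ be the vector of edge lengths of the harmonic representative of $[f\circ\phi]$. By Proposition~\ref{realize} and \eqref{eq:equivariance}, $l$ lies in $P(\mu)$, and some representative has edge lengths at most $q(\mu)+3\cdot\one$. Hence $\|l\|\le\|q(\mu)\|+3\sqrt W$. Since $\|q(\mu)\|\le F^h(\mu)/\sqrt{\min w}$, \eqref{eq:near} gives
\[ \ell^h_\Sigma(\Gamma,[f\circ\phi])=F^h(f^{-1}\Lv)+O\Big(1+\sqrt{F^h(f^{-1}\Lv)}\Big), \]
uniformly in $f$. The limit now follows from Theorem~\ref{RafiSouto} with $\alpha=\Lv$ and $\Psi=F^h$.

\paragraph*{\bf Strict inequality} Suppose $\Gamma$ is simple, and fix a nonzero $\lambda\in\ML$. The set $P(\lambda)$ does not depend on the weights, and it does not contain $0$. Let $q_0$ be its point of least norm when all weights equal $1$, and choose an edge $e_0$ with $q_0(e_0)>0$. Now take $w(e_0)=|E|$ and $w(e)=1$ for $e\ne e_0$, and let $q$ be the point of least norm for these weights.

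We claim that $t:=q(e_0)$ is positive. If it were zero, then \eqref{eq:projection} would not involve $w(e_0)$, and so would also hold with all weights equal to $1$. This would force $q=q_0$, a contradiction.

Define $l(e_0)=0$ and $l(e)=q(e)+t$ for $e\ne e_0$. Since $e_0$ has distinct endpoints, in a cyclically reduced loop $\gamma$ each passage along $e_0$ is followed by a passage along another edge. Hence $l(\gamma)\ge q(\gamma)$ for such loops. Reducing a loop preserves its homotopy class and does not increase its $l$-length, so $l\in P(\lambda)$. Therefore
\[ F(\lambda)\le w\cdot l=w\cdot q-|E|\,t+(|E|-1)\,t<F^h(\lambda). \]
After rescaling $\lambda$, we see that the open set $\{F<1<F^h\}\subset\ML$ is nonempty. It has positive Thurston measure, so $m(F^h)<m(F)$.
\end{proof}

\end{document}
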